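\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\pv}{pv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Birkhoff-Rott and Euler on rectifiable sheets]{A Necessary and Sufficient Condition for the Equivalence of the Birkhoff-Rott and Euler Equations on Rectifiable Vortex Sheets}
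\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lopes Filho, Nussenzveig Lopes and Schochet proved that the weak Birkhoff-Rott and weak Euler descriptions of a planar vortex sheet agree when the sheet is a regular curve and its density is square integrable. We determine exactly when they agree on any closed countably rectifiable set, of finite or infinite length. A weak Birkhoff-Rott solution solves the Euler equations if and only if, at almost every time, the set where the fluid speed exceeds $\lambda$ has analytic capacity $o(\lambda^{-2})$. On regular curves this holds if and only if the density exceeds $\lambda$ in modulus on a set of length $o(\lambda^{-2})$. The latter condition remains sufficient when regularity fails at countably many points, as it does for algebraic spirals. It is not sufficient in general: we construct a closed sheet of finite length and constant density which solves the Birkhoff-Rott equations and propels itself at constant velocity.
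\end{abstract}

\maketitle

\section{Introduction}

A vortex sheet in a planar ideal fluid can be followed in two ways. In the Birkhoff-Rott description, the sheet is moved by the principal value $\U$ of the velocity that it induces on itself. In the Euler description, the vorticity $\omega=\gamma\,ds$ carried by the sheet is required to be a weak solution of the incompressible Euler equations, in the sense of Delort \cite{delort} and Schochet \cite{S}. The aim of this article is to find the exact condition under which the two agree.

They agree for smooth sheets, see \cite{MP}. For rough sheets the basic result is due to Lopes Filho, Nussenzveig Lopes and Schochet \cite{LNS}. They introduced a weak form of the Birkhoff-Rott equations, meaningful whenever $\gamma$ and $\gamma\,\U$ are integrable, and proved it equivalent to the weak Euler equations under two hypotheses. The first is that the sheet be a \emph{regular} curve, uniformly in time: its length inside any disk of radius $r$ is at most $Ar$. The second is that $\gamma\in L^\infty_tL^2(ds)$. The exponent $2$ cannot be lowered, because the Prandtl-Munk sheet solves Birkhoff-Rott but not Euler \cite{LNSo}. The authors of \cite{LNS} pointed to regularity as a serious restriction, since it excludes the algebraic spirals of infinite length which are expected after roll-up.

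Our main result, Theorem \ref{main}, needs neither hypothesis. Let the sheet lie on a closed countably rectifiable set $\Sigma$, let $u$ be the fluid velocity, and let $\kappa$ denote analytic capacity. We prove that a weak Birkhoff-Rott solution is a weak Euler solution \emph{if and only if}, at almost every time,
\begin{equation}\label{cap}
\lim_{\lambda\to\infty}\lambda^2\,\kappa\big(\{x\notin\Sigma:\ |u(x)|>\lambda\}\big)=0 .
\end{equation}
The same condition decides whether a weak Euler solution with $\gamma\,\U$ integrable solves Birkhoff-Rott. No uniformity in time is required. Since the capacity of a disk is its radius, \eqref{cap} holds if $u$ is bounded or has only a singularity of size $o(|x-x_0|^{-1/2})$, however the sheet is wound.

We then compare \eqref{cap} with a condition on the density alone,
\begin{equation}\label{weak}
\lim_{\lambda\to\infty}\lambda^2\,\Ha\big(\{x\in\Sigma:\ |\gamma(x)|>\lambda\}\big)=0,
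\end{equation}
where $\Ha$ is length. Every $\gamma\in L^2(ds)$ satisfies \eqref{weak}. On regular curves the two conditions are equivalent, so that \eqref{weak} is the necessary and sufficient form of the criterion of \cite{LNS}. If regularity fails only at countably many points, in whatever manner, \eqref{weak} still implies \eqref{cap}. These two facts form Theorem \ref{density}.

One might now expect the $L^2$ criterion to hold on all rectifiable curves. Theorem \ref{example} shows that it does not. There is a Jordan curve of finite length, analytic outside a compact set of zero length, on which the density $\gamma\equiv1$ gives a uniformly translating solution of Birkhoff-Rott. Its center of vorticity moves, which the Euler equations forbid. The length of the curve in disks of radius $r$ can be made $O(r\,h(r))$, with $h(r)\to\infty$ as slowly as we please as $r\to0$.

Let us place these results in the literature. Cie\'slak, Kokocki and O\.za\'nski \cite{CKO} characterized, by matching conditions, the self-similar sheets which solve Euler, assuming smoothness away from the origin and a decay condition there. Shao, Wei and Zhang \cite{SWZ} constructed self-similar algebraic spiral solutions of Birkhoff-Rott, and verified the Euler equations using \cite{LNS} away from the center and estimates special to their solutions near it. In complex analysis, the identity behind the equivalence is a formula for the square of a Cauchy transform. Following work of Tolsa and Verdera \cite{TV}, it was proved by Melnikov, Poltoratski and Volberg \cite{MPV} when the \emph{maximal} Cauchy transform belongs to $L^1(|\omega|)$. For sheets with integrable principal value, we replace this sufficient condition by a necessary and sufficient one.

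Our proofs rely on Tolsa's theorems on analytic capacity \cite{T1,T2} and adapt a removability argument of Besicovitch \cite{Be}. Conditions such as \eqref{weak} are familiar from the theory of the $A$-integral, see \cite{Al}. The example modifies the pseudocircles of Keldysh and Lavrentiev \cite{KL}, in the form given to them by Duren, Shapiro and Shields \cite{DSS} and Kahane \cite{Ka}. The related problem of curves with constant equilibrium density is studied by Ebenfelt, Khavinson and Shapiro \cite{EKS}.

Section 2 sets up the weak equations and the distribution which measures their difference. Section 3 contains the precise statements and proofs of the three theorems. In Section 4 we say what remains open.

\section{Rectifiable sheets and the weak equations}

We first state the two weak formulations. We then describe the velocity near a typical point of the sheet, and finally we express the difference of the formulations in complex notation. Throughout, $\R^2$ is identified with $\C$, $B(x,r)$ is an open disk, $|E|$ is the area of $E$, $ds$ stands for $d\Ha$, and $\|\nu\|$ is the total variation of a measure $\nu$.

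\subsection{The two weak formulations}

By a \emph{graph} we mean a rotated graph of a $C^1$ function on $\R$ with bounded derivative. A set is \emph{countably rectifiable} if it is covered by countably many graphs and a set of zero length. For a finite complex measure $\nu$ put
\[
\Ca\nu(z)=\frac1\pi\int\frac{d\nu(\zeta)}{z-\zeta},\qquad
\Ca_\eps\nu(z)=\frac1\pi\int_{|z-\zeta|\ge\eps}\frac{d\nu(\zeta)}{z-\zeta},\qquad
\Ca_*\nu=\sup_{\eps>0}|\Ca_\eps\nu| .
\]
Then $\Ca\nu\in L^1_{loc}$ and $\dbar\,\Ca\nu=\nu$. By a theorem of Mattila and Melnikov \cite{MM}, the principal value $\pv\Ca\nu=\lim_{\eps\to0}\Ca_\eps\nu$ exists $\Ha$-a.e.\ on every countably rectifiable set.

\begin{definition}
A \emph{sheet} is a finite real measure $\omega=\gamma\,ds|_\Sigma$, where $\Sigma$ is closed and countably rectifiable. Its velocity is $u=K*\omega$, with $K(x)=x^\perp/(2\pi|x|^2)$, and $\U$ is the principal value of this convolution on $\Sigma$. The sheet is \emph{admissible} if $\gamma\,\U\in L^1(ds)$.
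\end{definition}

Note that $|\Sigma|=0$ and that $\omega$ has no atoms. The set $\Sigma$ may be disconnected and need not have locally finite length. A spiral converging to a point or to a circle is allowed, together with its limit set. If a parametrized curve overlaps itself, $\gamma$ is the sum of the densities of the overlapping parts.

A \emph{moving sheet} is a weakly measurable family of measures $(\omega_t)_{0<t<T}$, bounded in total variation, such that $\omega_t=\gamma\,ds|_{\Sigma_t}$ is a sheet for almost every $t$. For a real test function $\varphi$ let
\[
H_\varphi(x,y,t)=\tfrac12\big(\nabla\varphi(x,t)-\nabla\varphi(y,t)\big)\cdot K(x-y).
\]

\begin{definition}\label{defweak}
Let $\omega_0$ be a finite measure. A moving sheet is a \emph{weak solution of the Euler equations} with initial data $\omega_0$ if, for all $\varphi\in C_c^\infty(\R^2\times[0,T))$,
\begin{equation}\label{E}
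\int_0^T\Big(\int\partial_t\varphi\,d\omega_t+\iint H_\varphi\,d\omega_t\,d\omega_t\Big)dt+\int\varphi(\cdot,0)\,d\omega_0=0 .
\end{equation}
It is a \emph{weak solution of the Birkhoff-Rott equations} with initial data $\omega_0$ if
\begin{equation}\label{int}
\int_0^T\int_{\Sigma_t}|\gamma\,\U|\,ds\,dt<\infty
\end{equation}
and, for the same test functions,
\begin{equation}\label{BR}
\int_0^T\int\big(\partial_t\varphi+\U\cdot\nabla\varphi\big)\,d\omega_t\,dt+\int\varphi(\cdot,0)\,d\omega_0=0 .
\end{equation}
\end{definition}

These are the definitions of \cite{LNS}, except that \eqref{int} asks for integrability in time instead of boundedness.

\subsection{The velocity near the sheet}

We need the Plemelj formulas in the following form; see \cite{T3} for general results of this kind. Write $\nu_{x,r}(E)=\nu(x+rE)/r$, so that $\Ca\nu_{x,r}(z)=\Ca\nu(x+rz)$.

\begin{lemma}\label{blow}
Let $\nu$ be a finite complex measure, $\Gamma$ a graph, and $g$ the density of the absolutely continuous part of $\nu$ with respect to $ds|_\Gamma$. For a.e.\ $x\in\Gamma$, with unit tangent $\tau$ and $L=\R\tau$, the following hold as $r\to0$.
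\begin{enumerate}
\item[(a)] $\nu_{x,r}\to g(x)\,ds|_L$ and $|\nu_{x,r}|\to|g(x)|\,ds|_L$ against continuous functions of compact support.
\item[(b)] For each $R>0$, the Cauchy transform of the restriction of $\nu_{x,r}$ to $\{|\zeta|\ge2R\}$ converges, uniformly for $|z|\le R$, to
\[
\pv\Ca\nu(x)+\frac{g(x)}\pi\lim_{N\to\infty}\int_{2R\le|s|\le N}\frac{ds}{z-s\tau}.
\]
\item[(c)] $\Ca\nu(x+rz)\to\pv\Ca\nu(x)-i\,g(x)\,\bar\tau\,\sgn\im(\bar\tau z)$ in $L^1_{loc}(\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By differentiation of measures, for a.e.\ $x\in\Gamma$ the variation of $\nu-g(x)\,ds|_\Gamma$ on $B(x,r)$ is $o(r)$. Take such an $x$ at which the principal value exists. Then (a) holds, and $|\nu_{x,r}|(B(0,R))\le C_xR$ for all $r$ and $R$. The function in (b) equals
\[
\Ca_{2Rr}\nu(x)+\frac1\pi\int_{|\zeta|\ge2R}\Big(\frac1{z-\zeta}+\frac1\zeta\Big)\,d\nu_{x,r}(\zeta).
\]
The kernel is $O(R|\zeta|^{-2})$, so (b) follows from (a), the growth bound and the symmetry of $L$. The transform of the rest of $\nu_{x,r}$ converges in $L^1(B(0,R))$, because $\zeta\mapsto1/(\cdot-\zeta)$ is continuous with values in that space. This gives (c), since $\int_{-N}^N(z-s\tau)^{-1}ds\to-i\pi\bar\tau\sgn\im(\bar\tau z)$.
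\end{proof}

For an admissible sheet we set
\[
F=\Ca\omega=2i\,\bar u,\qquad f=\pv\Ca\omega=2i\,\overline{\U},\qquad W=F^2-2\,\Ca(f\omega).
\]
The function $W$ is holomorphic off $\Sigma$. Given a graph $\Gamma$, call $x\in\Sigma\cap\Gamma$ \emph{good} if the conclusions of Lemma \ref{blow} hold there for $\nu=\omega$ with $g(x)=\gamma(x)$, and for $\nu=f\omega$ with $g(x)=f(x)\gamma(x)$. Almost every point of $\Sigma\cap\Gamma$ is good. At a good point, the limits of $F^2$ and of $2\,\Ca(f\omega)$ on the two sides of $L$ are, respectively,
\begin{equation}\label{jumps}
(f\mp i\gamma\bar\tau)^2\qquad\text{and}\qquad 2\pv\Ca(f\omega)\mp2if\gamma\bar\tau .
\end{equation}
The two jumps are equal. Hence, at a good point, $W(x+r\,\cdot)$ converges locally in measure to a constant.

\subsection{The defect}

For an admissible sheet and a bounded Lipschitz function $\phi:\C\to\C$, define
\[
\B[\omega](\phi)=\frac1\pi\iint\frac{\phi(a)-\phi(b)}{a-b}\,d\omega(a)\,d\omega(b),\qquad
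D[\omega](\phi)=\B[\omega](\phi)-2\int\phi f\,d\omega .
\]
We call the distribution $D=D[\omega]$ the \emph{defect}. It only sees the values of $\phi$ on $\Sigma$. The diagonal is null for $|\omega|\times|\omega|$, so $D(\phi_n)\to D(\phi)$ whenever $\phi_n\to\phi$ pointwise with bounded sup norms and Lipschitz constants.

For real $\varphi$, regard $\nabla\varphi$ as the complex function $2\dbar\varphi$. Since $\overline{K(z)}=1/(2\pi iz)$, we have
\begin{equation}\label{diff}
\iint H_\varphi\,d\omega\,d\omega-\int\U\cdot\nabla\varphi\,d\omega=\frac14\im D(\nabla\varphi).
\end{equation}

\begin{lemma}\label{defect}
Let $\omega$ be an admissible sheet.
\begin{enumerate}
\item[(a)] If $\chi\in C_c^\infty$ is real, then $|\Ca_\eps(\chi\omega)-\chi\,\Ca_\eps\omega|\le\Lip(\chi)\|\omega\|$. The measure $\chi\omega$ is an admissible sheet on $\Sigma\cap\supp\chi$, and $D[\chi\omega]=\chi^2D[\omega]$.
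\item[(b)] For $z\notin\Sigma$ we have $W(z)=D\big(1/(\pi(z-\cdot))\big)$.
\item[(c)] If $F\in L^2_{loc}$, then $\B[\omega]=\dbar(F^2)$ and $D=\dbar W$.
\item[(d)] $D=0$ if and only if $W=0$ off $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The difference $\Ca_\eps(\chi\omega)-\chi\,\Ca_\eps\omega$ is a truncation of
\[
k(a)=\frac1\pi\int\frac{\chi(b)-\chi(a)}{a-b}\,d\omega(b).
\]
This gives the bound, and shows that $\pv\Ca(\chi\omega)=\chi f+k$. Next,
\[
\chi(a)\chi(b)\big(\phi(a)-\phi(b)\big)
=(\chi^2\phi)(a)-(\chi^2\phi)(b)+\big((\chi\phi)(a)+(\chi\phi)(b)\big)\big(\chi(b)-\chi(a)\big).
\]
Therefore $\B[\chi\omega](\phi)=\B[\omega](\chi^2\phi)+2\int\chi\phi k\,d\omega$, and the terms containing $k$ cancel in $D[\chi\omega]$.

(b) For this $\phi$ the difference quotient is $1/(\pi(z-a)(z-b))$, so $\B[\omega](\phi)=F(z)^2$.

(c) Let $\omega^\eps$ and $F^\eps$ be mollifications. For $\phi\in C_c^\infty$, symmetrization gives $-\int(F^\eps)^2\,\dbar\phi=2\int\phi F^\eps\omega^\eps=\B[\omega^\eps](\phi)$. The left side converges because $F^\eps\to F$ in $L^2_{loc}$. The right side converges to $\B[\omega](\phi)$ because the kernel is bounded, and continuous off the diagonal.

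(d) One direction is (b). If $W=0$ off $\Sigma$, then $F^2=2\,\Ca(f\omega)\in L^1_{loc}$, and (c) applies.
\end{proof}

\section{The equivalence criterion}

The first subsection collects the facts on analytic capacity that we use, and the second proves the general criterion. The third translates it into a condition on the density. The last one shows that such a translation is impossible on general curves.

\subsection{Analytic capacity}

For compact $E$, the analytic capacity $\kappa(E)$ is the supremum of $\lim_{z\to\infty}|z\,g(z)|$ over all holomorphic $g$ on $\C\setminus E$ with $|g|\le1$ and $g(\infty)=0$. For other sets one takes the supremum over compact subsets. A disk has capacity equal to its radius, and a continuum has capacity at least one quarter of its diameter.

\begin{theorem}[Tolsa; \cite{T1} and {\cite[Chapters 4 and 6]{T2}}]\label{tolsa}
There is an absolute constant $C$ such that $\kappa(\bigcup_jE_j)\le C\sum_j\kappa(E_j)$ for all Borel sets $E_j$, and $\kappa(\{\Ca_*\nu>\lambda\})\le C\|\nu\|/\lambda$ for all finite complex measures $\nu$ and all $\lambda>0$.
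\end{theorem}

We will apply this to the first two of the following lower semicontinuous functions:
\[
M\nu(z)=\sup_{r>0}\frac{|\nu|(B(z,r))}r,\quad
\N\nu(z)=\sup_{r>0}\frac1{\pi r^2}\int_{B(z,r)}|\Ca\nu|,\quad
I\nu(z)=\int\frac{d|\nu|(\zeta)}{|z-\zeta|}.
\]
Observe that $|\Ca\nu|\le\N\nu$ wherever $\Ca\nu$ is continuous.

\begin{lemma}\label{maximal}
For every finite complex measure $\nu$,
\[
\kappa(\{M\nu>\lambda\})+\kappa(\{\N\nu>\lambda\})\le\frac{C\|\nu\|}\lambda,\qquad
|\{I\nu>\lambda\}|\le\frac{C\|\nu\|^2}{\lambda^2}.
\]
If $\nu=g\,ds|_\Sigma$ with $\Sigma$ countably rectifiable, then $\kappa(\{\N\nu>\lambda\})=o(\lambda^{-1})$ and $|\{I\nu>\lambda\}|=o(\lambda^{-2})$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
By Vitali's lemma, $\{M\nu>\lambda\}$ is covered by disks whose radii sum to at most $5\|\nu\|/\lambda$. Splitting $\nu$ at distance $2r$ from $z$ gives $\N\nu\le\Ca_*\nu+CM\nu$, so the first estimate follows from Theorem \ref{tolsa}. The second follows from $\int_EI\nu\le C\|\nu\|\,|E|^{1/2}$.

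If $\nu=g\,ds|_\Sigma$, then $\nu$ is a limit in norm of finite sums of measures $\psi\,dz|_\Gamma$, with $\Gamma$ a graph and $\psi\in C_c^\infty(\C)$. If $\Omega$ is the domain to the left of $\Gamma$, Green's formula gives
\[
\tfrac i2\,\Ca(\psi\,dz|_\Gamma)=\psi1_\Omega-\Ca(1_\Omega\,\dbar\psi),
\]
so $\N(\psi\,dz|_\Gamma)$ is bounded. Also $I(\psi\,dz|_\Gamma)$ is only logarithmically singular at $\Gamma$, and so belongs to $L^3(\C)$. The last assertions follow by applying the two estimates to the error of approximation.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $(\omega_t)$ be a moving sheet satisfying \eqref{int}, and let $\omega_0$ be a finite measure. Any two of the following statements imply the third.
\begin{itemize}
\item[(E)] $(\omega_t)$ is a weak solution of the Euler equations with initial data $\omega_0$.
\item[(BR)] $(\omega_t)$ is a weak solution of the Birkhoff-Rott equations with initial data $\omega_0$.
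\item[(C)] For almost every $t$, the sheet $\omega_t$ satisfies \eqref{cap}.
\end{itemize}
The same is true if the limit in \eqref{cap} is replaced by a lower limit.
\end{theorem}

Recall that \eqref{int} is part of the definition of (BR). Thus a weak Birkhoff-Rott solution solves Euler if and only if (C) holds, and a moving sheet which solves Euler is a weak Birkhoff-Rott solution if and only if \eqref{int} and (C) hold. The theorem reduces to two statements about a single sheet.

\begin{proposition}\label{propA}
Let $\omega$ be an admissible sheet. If $D[\omega]=0$, then \eqref{cap} holds. If \eqref{cap} holds with a lower limit, then $D[\omega]=0$.
\end{proposition}

\begin{proposition}\label{propB}
Let $\omega$ be an admissible sheet and $P$ an open square with sides parallel to the axes. If $\im D[\omega](\nabla\varphi)=0$ for all real $\varphi\in C_c^\infty(P)$, then $D[\omega]=0$ in $P$.
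\end{proposition}

In physical terms, the defect is a force acting on the sheet. Proposition \ref{propB} says that it can never be absorbed into the pressure.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{diff}, the left sides of \eqref{E} and \eqref{BR} differ by
\[
\frac14\int_0^T\im D[\omega_t](\nabla\varphi(\cdot,t))\,dt .
\]
Under (C), even with a lower limit, this vanishes by Proposition \ref{propA}. So (E) and (BR) are then equivalent.

Conversely, assume (E) and (BR). Take $\varphi=\theta(t)\psi(x)$, with $\psi$ in a countable subset of $C_c^\infty(\R^2)$ which is dense for the $C^2$ norm. We find that, for almost every $t$, $\im D[\omega_t](\nabla\psi)=0$ for all these $\psi$, and hence for all real test functions. By Proposition \ref{propB}, $D[\omega_t]=0$, and Proposition \ref{propA} gives (C).
\end{proof}

For Proposition \ref{propA} we need to remove the singularities of a function which has no jump across $\Sigma$ but may be unbounded.

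\begin{lemma}\label{remove}
Let $\Sigma$ be compact and countably rectifiable, and let $W$ be holomorphic in $\C\setminus\Sigma$ with $W(\infty)=0$. Suppose that, for $\Ha$-a.e.\ $x\in\Sigma$, $W(x+r\,\cdot)$ converges locally in measure to a constant as $r\to0$. Then, for $z_0\notin\Sigma$,
\[
|W(z_0)|\le\frac C{\dist(z_0,\Sigma)}\,\liminf_{\lambda\to\infty}\lambda\,\kappa\big(\{z\notin\Sigma:|W(z)|\ge\lambda\}\big).
\]
\end{lemma}

\begin{proof}
Let $d=\dist(z_0,\Sigma)$, and take $\lambda$ larger than the supremum of $|W|$ on the set $\{\dist(\cdot,\Sigma)\ge d/4\}$. Put $W_\lambda=W\min(1,\lambda/|W|)$ and fix $\eps>0$.

We claim that $\Sigma$ is covered by finitely many disks $B_j=B(x_j,r_j)$, with $x_j\in\Sigma$ and $r_j\le d/8$, for which there are constants $|c_j|\le\lambda$ such that
\begin{equation}\label{cover}
\sum_j\frac1{r_j}\int_{B(x_j,2r_j)}|W_\lambda-c_j|\le\eps .
\end{equation}
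Indeed, $\Sigma$ is the union of a set of zero length and of sets $\Sigma_k$, $k\ge1$, each contained in a bounded part of a graph, at all of whose points the hypothesis holds. Cover the first set by disks with very small total radius, and take $c_j=0$ for them. At a point $x\in\Sigma_k$, the mean of $|W_\lambda-c(x)|$ over $B(x,2r)$ tends to zero for a suitable $|c(x)|\le\lambda$. By Vitali's lemma we can cover $\Sigma_k$ by disks on which these means are as small as we wish, and whose radii have a sum bounded in terms of $k$ only. So $\Sigma_k$ can be made to contribute at most $2^{-k-1}\eps$ to \eqref{cover}. A finite subcover proves the claim.

Order the disks so that $r_1\ge r_2\ge\cdots$. Let $0\le\eta_j\le1$ be $r_j^{-1}$-Lipschitz, equal to $1$ on $B_j$ and to $0$ outside $B(x_j,2r_j)$. Put $\eta_0=0$ and
\[
\theta_j=\max_{k\le j}\eta_k-\max_{k<j}\eta_k .
\]
Then $\theta_j\ge0$ vanishes outside $B(x_j,2r_j)$ and is $2r_j^{-1}$-Lipschitz. The sum $\eta=\sum\theta_j$ is at most $1$, and equals $1$ on $\bigcup B_j$. Hence
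\[
W_*=(1-\eta)W_\lambda+\sum_jc_j\theta_j
\]
is locally Lipschitz on $\C$ and $|W_*|\le\lambda$. Moreover $W_*=W$ at distance at least $d/4$ from $\Sigma$, and
\[
\dbar W_*=(1-\eta)\,\dbar W_\lambda+e,\qquad e=\sum_j(c_j-W_\lambda)\,\dbar\theta_j .
\]
The function $e$ is bounded and supported within distance $d/4$ of $\Sigma$, and $\|e\|_{L^1}\le2\eps$ by \eqref{cover}. In particular $\Ca e$ is continuous. Consider the compact sets
\[
E_1=\{z\notin\textstyle\bigcup B_j:\ |W(z)|\ge\lambda\},\qquad E_2=\{|\Ca e|\ge\lambda\}.
\]
For small $\eps$ both lie within distance $d/2$ of $\Sigma$, and $\kappa(E_2)\le C\eps/\lambda$ by Lemma \ref{maximal}.

Outside $E_1\cup E_2$, the function $\Psi=W_*-\Ca e$ is holomorphic and bounded by $2\lambda$, and $\Psi(\infty)=0$. The quotient $(\Psi(z)-\Psi(z_0))/(z-z_0)$ is holomorphic on the same set. It is bounded by $16\lambda/d$, directly outside $B(z_0,d/4)$ and by the maximum principle inside. At infinity it behaves like $-\Psi(z_0)/z$. By the definition of $\kappa$ and Theorem \ref{tolsa},
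\[
|\Psi(z_0)|\le\frac{16\lambda}d\,\kappa(E_1\cup E_2)\le\frac Cd\Big(\lambda\,\kappa\big(\{z\notin\Sigma:|W|\ge\lambda\}\big)+\eps\Big).
\]
Since $|\Psi(z_0)-W(z_0)|\le C\eps/d$, it remains to let $\eps\to0$ and then $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}]
If $D=0$, then $|F|^2\le2\,\N(f\omega)$ off $\Sigma$ by Lemma \ref{defect}(d), and Lemma \ref{maximal} gives \eqref{cap}.

Suppose now that the lower limit in \eqref{cap} is zero. By Lemma \ref{defect}(a), the same is true for $\chi\omega$ whenever $\chi\in C_c^\infty$ and $0\le\chi\le1$, and it is enough to prove that $D[\chi\omega]=0$. We may therefore assume that $\Sigma$ is compact. By \eqref{jumps}, Lemma \ref{remove} applies to $W=F^2-2\,\Ca(f\omega)$. Off $\Sigma$,
\[
\{|W|\ge4\lambda^2\}\subset\{|F|>\lambda\}\cup\{\N(f\omega)>\lambda^2\}.
\]
By the hypothesis, Lemma \ref{maximal} and Theorem \ref{tolsa}, the capacity of this set is $o(\lambda^{-2})$ along a sequence. Hence $W=0$, and so $D=0$.
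\end{proof}

\begin{proof}[Proof of Proposition \ref{propB}]
Multiplying $\omega$ by a cutoff equal to $1$ near $\overline P$, we may assume that $\Sigma$ is compact. Let $Q=(\pi\bar z)^{-1}*D$. Then $\partial Q=D$, and $Q$ is smooth off $\Sigma$. Since $D(\nabla\varphi)=-\frac12\langle Q,\Delta\varphi\rangle$, the hypothesis says that $\im Q$ is harmonic in $P$. Let $A$ be antiholomorphic in $P$ with $\im A=\im Q$. Then $q=Q-A$ is a real distribution in $P$, and
\[
\partial q=D .
\]
In particular $q$ is a locally constant function on $P\setminus\Sigma$. We will show that the distribution $q$ is constant.

\emph{Step 1: a pointwise bound.} Put $G=(I\omega)^2+I(f\omega)$. We claim that, if $\psi\in C_c^\infty(B(z,\rho))$ and $|\psi|+\rho|\nabla\psi|\le1$, then
\begin{equation}\label{grand}
|\langle Q,\psi\rangle|\le C\rho^2G(z).
\end{equation}
Indeed, $\langle Q,\psi\rangle=D(\phi)$ with $\phi=-(\pi\bar z)^{-1}*\psi$. Writing $\delta(\zeta)=\rho+|\zeta-z|$, we have $|\phi|\le C\rho^2/\delta$ and $|\nabla\phi|\le C\rho^2/\delta^2$. Suppose that $\delta(a)\le\delta(b)$. Using the second bound when $|a-b|\le\delta(b)/2$, and the first one otherwise, we get
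\[
\frac{|\phi(a)-\phi(b)|}{|a-b|}\le\frac{C\rho^2}{\delta(a)\,\delta(b)} .
\]
This proves \eqref{grand}. Letting $\rho\to0$, we also obtain $|Q|\le CG$ off $\Sigma$. Both estimates hold, with an absolute constant, for every compactly supported admissible sheet.

\emph{Step 2: $q$ does not jump at good points.} Let $x\in\Sigma\cap P$ be good, with tangent line $L$. Fix two disks $B^\pm$ whose closures lie in $B(0,1)\setminus L$, on opposite sides of $L$, and put $q_r=q(x+r\,\cdot)$. We claim that there are constants $c_r$ such that
\begin{equation}\label{nojump}
q_r-c_r\to0\quad\text{in measure on }B^+\cup B^-\text{ as }r\to0,
\end{equation}
where $q_r$ is regarded as a function off the rescaled sheet.

The measure $\omega_r=\omega_{x,r}$ is an admissible sheet, whose principal value $f_r$ satisfies $f_r\omega_r=(f\omega)_{x,r}$. By scaling, $\partial q_r=D[\omega_r]$. Let $\phi\in C_c^\infty(B(0,R))$, and split $\omega_r=\omega_r'+\omega_r''$, with $\omega_r'$ the restriction to $B(0,2R)$. Then
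\[
D[\omega_r](\phi)=\B[\omega_r'](\phi)+2\int\phi\;\Ca\omega_r''\,d\omega_r-2\int\phi\,d(f\omega)_{x,r}.
\]
We pass to the limit by Lemma \ref{blow}(a) and (b). In the first term we use that the kernel is bounded and continuous off the diagonal, and that the limit of $|\omega_r'|$ has no atoms. The terms containing $f(x)$ cancel, and what remains is
\[
\gamma(x)^2\lim_{N\to\infty}\B\big[ds|_{L\cap B(0,N)}\big](\phi)
=\gamma(x)^2\lim_{N\to\infty}\frac{2\bar\tau}\pi\int\phi(s\tau)\log\frac{N+s}{N-s}\,ds=0 .
\]
As $q_r$ is real, it follows that $\nabla q_r\to0$ as distributions. So there are constants $c_r$ with $q_r-c_r\to0$ as distributions in $B(0,1)$.

To obtain convergence in measure, take a real $\eta\in C_c^\infty(B(0,1)\setminus L)$ equal to $1$ on $B^\pm$. By Lemma \ref{blow}(a), both $\|\eta\omega_r\|$ and $\|\eta f_r\omega_r\|$ tend to zero. With the splitting above for $R=1$,
\[
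|\pv\Ca(\eta\omega_r)-\eta f_r|\le\Lip(\eta)\|\omega_r'\|+|\eta\,\Ca\omega_r''|,
\]
and the right side stays bounded. Hence $\|\pv\Ca(\eta\omega_r)\,\eta\omega_r\|\to0$ as well. Consequently $Q_r=(\pi\bar z)^{-1}*D[\eta\omega_r]$ tends to zero as a distribution. By Step 1 and the estimate for $I$ in Lemma \ref{maximal}, it also tends to zero in measure. Now $D[\eta\omega_r]=D[\omega_r]$ in $B^\pm$, so $q_r-c_r-Q_r$ is antiholomorphic there. It tends to zero as a distribution, hence locally uniformly. This proves \eqref{nojump}.

\emph{Step 3: $q$ is constant on $P\setminus\Sigma$.} Suppose not. Then $q$ fails to be a.e.\ constant on $\ell\cap P$ for a set of positive measure of horizontal lines $\ell$, or else of vertical ones. The two cases are alike, and we treat the lines $\ell_y=\R+iy$.

Cover $\Sigma$ by countably many graphs and a set of zero length. Almost every $\ell_y$ misses the latter set and, by Sard's lemma, also misses the points where one of the graphs has a horizontal tangent. The rest of the graphs is a countable union of arcs $\{g_k(y)+iy:y\in J_k\}$, with $J_k$ an open interval and $g_k\in C^1(J_k)$. In particular $\ell_y\cap\Sigma$ is countable for a.e.\ $y$.

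Take such a line on which $q$ is not a.e.\ constant, and consider the points of $\ell_y\cap P$ having no neighborhood in $\ell_y$ on which $q$ is a.e.\ constant. They form a nonempty, relatively closed subset of $\ell_y\cap P$ contained in $\Sigma$. Being countable, this set has an isolated point. Just to the left and just to the right of that point, $q$ is a.e.\ equal to two different constants.

The function $q$ takes only countably many values on $P\setminus\Sigma$. So there are $k$, $\delta>0$ and $\alpha\ne\beta$ such that the measurable set $Y$ of those $y\in J_k$ for which
\[
q(g_k(y)-s+iy)=\alpha,\qquad q(g_k(y)+s+iy)=\beta\qquad\text{for a.e. }s\in(0,\delta)
\]
has positive measure. For $y\in Y$ the point $g_k(y)+iy$ lies in $\Sigma\cap P$. Choose a density point $y$ of $Y$ for which $x=g_k(y)+iy$ is good. Then $q_r$ converges in measure to $\alpha$ on one of the disks $B^\pm$ and to $\beta$ on the other. This contradicts \eqref{nojump}.

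\emph{Step 4: $q$ has no part supported on $\Sigma$.} Adding a real constant to $A$, we may now assume that $\supp q\subset\Sigma$. Let $\psi\in C_c^\infty(P)$. By Lemma \ref{maximal}, and because $|\Sigma|=0$, there are open sets $O_\lambda\supset\Sigma\cup\{G>\lambda\}$ with $|O_\lambda|=o(1/\lambda)$ as $\lambda\to\infty$.

Take a Whitney decomposition of $O_\lambda$ into squares of sides $l_j$, with its smooth partition of unity $\theta_j$. Each $\theta_j$ satisfies $|\nabla\theta_j|\le C/l_j$ and is supported in a disk $B(z_j,Cl_j)$ with $z_j\notin O_\lambda$, so that $G(z_j)\le\lambda$. Finitely many of the $\theta_j$ sum to $1$ near $\Sigma$. Since $A$ is bounded on $\supp\psi$, \eqref{grand} gives, for large $\lambda$,
\[
|\langle q,\psi\rangle|\le\sum_j|\langle Q-A,\psi\theta_j\rangle|\le C_\psi(\lambda+1)\sum_jl_j^2=C_\psi(\lambda+1)\,|O_\lambda|.
\]
The right side tends to zero. Thus $q=0$, and $D=\partial q=0$ in $P$.
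\end{proof}

\medskip
\noindent{\bf Remarks:}
\begin{enumerate}
\item When the three statements of Theorem \ref{main} hold, we have $F^2=2\,\Ca(f\omega)$ for a.e.\ $t$. Therefore $\|u(\cdot,t)\|_{L^{4,\infty}}^2\le C\int_{\Sigma_t}|\gamma\,\U|\,ds$. In particular the flow has locally finite energy, which was not assumed.
\item The theorem has a local version, which allows infinite total circulation. Let $u\in L^2_{loc}(\R^2\times(0,T))$ be divergence free, with vorticity $\gamma\,ds$ on a closed countably rectifiable set for a.e.\ $t$. Let $\U$ be the mean of the one-sided limits of $u$, and suppose that $\gamma$ and $\gamma\,\U$ are locally integrable for $ds\,dt$. Put $F=2i\bar u$ and $f=2i\,\overline{\U}$. Wherever a cutoff $\chi$ equals $1$, the function $F-\Ca(\chi\omega)$ is holomorphic, so $\dbar(F^2)-2f\omega=D[\chi\omega]$ there by Lemma \ref{defect}(c). Also $\Ca(\chi\omega)-\chi F$ is bounded, by Lemma \ref{defect}(a) applied after a larger cutoff. The two propositions, applied to the sheets $\chi\omega$, thus give the theorem for test functions supported in $t>0$, with Euler in velocity form and with \eqref{cap} required on each bounded set.
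\end{enumerate}

\subsection{Regular curves and spirals}

On a regular curve, David's theorem \cite{david} states that $g\mapsto\Ca_*(g\,ds)$ is bounded on $L^p(ds)$ for $1<p<\infty$. By Calder\'on-Zygmund theory this operator is also of weak type $(1,1)$, see \cite[Chapter 2]{T2}.

\begin{theorem}\label{density}
Let $\omega=\gamma\,ds|_\Sigma$ be an admissible sheet.
\begin{enumerate}
\item[(a)] If $\Sigma$ is contained in a regular curve, then \eqref{cap} and \eqref{weak} are equivalent.
\item[(b)] If all but countably many points of $\Sigma$ have a neighborhood in which $\Sigma$ is contained in a regular curve, then \eqref{weak} implies \eqref{cap}.
\end{enumerate}
Consequently, a weak Birkhoff-Rott solution which is of type {\rm(a)} for a.e.\ $t$ is a weak Euler solution if and only if \eqref{weak} holds for a.e.\ $t$. For a moving sheet which satisfies \eqref{int}, and for a.e.\ $t$ is of type {\rm(b)} and satisfies \eqref{weak}, the two weak formulations are equivalent.
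\end{theorem}

\begin{proof}
The consequences follow from Theorem \ref{main}. By Proposition \ref{propA}, we may replace \eqref{cap} by $D=0$.

(a) Write $Sg=\pv\Ca(g\,ds)$. Assume \eqref{weak}, and split $\gamma=\gamma_1+\gamma_2$ with $\gamma_1=\gamma1_{\{|\gamma|\le\lambda\}}$. Integrating the distribution function, we find
\[
\|\gamma_1\|_{L^3}^3=o(\lambda),\qquad\|\gamma_2\|_{L^{3/2}}^{3/2}=o(\lambda^{-1/2}).
\]
Since $\gamma_1\in L^1\cap L^2$, we may argue as in \cite{LNS}: symmetrize the truncated integrals, and pass to the limit by David's theorem and dominated convergence. This yields
\[
\B[\gamma_1ds](\phi)=2\int\phi\,\gamma_1\,S\gamma_1\,ds=2\int\phi\,\gamma_1f\,ds-2\int\phi\,\gamma_1\,S\gamma_2\,ds .
\]
The last term is at most $C\|\gamma_1\|_{L^3}\|\gamma_2\|_{L^{3/2}}=o(\lambda^{1/3})\,o(\lambda^{-1/3})$ in modulus. The other terms converge as $\lambda\to\infty$, because $\gamma$ and $\gamma f$ are integrable. Hence $D=0$.

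Conversely, if $D=0$ then $W=0$, and the two expressions in \eqref{jumps} agree a.e. Therefore
\[
|\gamma|^2\le\max_\pm|f\mp i\gamma\bar\tau|^2\le2|S(f\gamma)|+2|f\gamma| .
\]
For $g\in L^1$ we have $\lambda\,\Ha(\{|Sg|+|g|>\lambda\})\to0$, by the weak type estimate and approximation of $g$ by functions in $L^1\cap L^2$. Taking $g=f\gamma$ gives \eqref{weak}.

(b) By part (a) and Lemma \ref{defect}(a), the support of $D$ is countable. If it is not empty, it has an isolated point, say $0$. After multiplying $\omega$ by a cutoff, we may assume that $\Sigma$ is compact and $\supp D=\{0\}$.

Let $\eta\in C_c^\infty$ equal $1$ near $0$. For a test function $\phi$, the functions $\phi-\eta(n\,\cdot)(\phi-\phi(0))$ equal $\phi(0)$ near $0$, and converge uniformly to $\phi$ with bounded Lipschitz constants. Hence $D=\pi c\,\delta_0$ for some $c\ne0$. By Lemma \ref{defect}(b),
\begin{equation}\label{pole}
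F(z)^2=\frac cz+2\,\Ca(f\omega)(z),\qquad z\notin\Sigma .
\end{equation}
The function $c/z$ has no continuous square root around the origin. We will show that, under \eqref{weak}, the jumps of $F$ are too small to make up for this.

Let $\delta>0$ be a small absolute constant, to be chosen below. For large $\lambda$ put $r=\delta^2|c|/\lambda^2$ and $\mathcal A=\{r\le|z|\le2r\}$. Given $\rho>0$, let $\omega'$ be the restriction of $\omega$ to
\[
\{x:\ |\omega|(B(x,s))\le3\lambda s\ \text{ for all }s\le\rho\},
\]
and let $\omega''=\omega-\omega'$. As $s\to0$, $|\omega|(B(x,s))/s\to2|\gamma(x)|$ a.e.\ on $\Sigma$. So we can fix $\rho$ such that
\[
\|\omega''\|\le|\omega|(\{|\gamma|>\lambda\})+\lambda^{-2},
\]
and this is $o(1/\lambda)$ by \eqref{weak}. By Lemma \ref{maximal}, the set
\[
E=\{M\omega''>\lambda\}\cup\{\N(f\omega)>\lambda^2\}
\]
has capacity $o(\lambda^{-2})$. Fix $\lambda$ so large that $\kappa(E)<r/4$.

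Let $F_\eps(z)$ be the mean of $F$ over $B(z,\eps)$, which is a continuous function of $z$. If $z\notin E$, then $|\omega|(B(z,s))\le7\lambda s$ for $s\le\rho/2$. Splitting $\omega$ at distance $2\eps$ from $z$, we get
\begin{align*}
\frac1{\pi\eps^2}\int_{B(z,\eps)}|F-F_\eps(z)|
&\le\frac{C\,|\omega|(B(z,2\eps))}\eps+C\eps\int_{|\zeta-z|\ge2\eps}\frac{d|\omega|(\zeta)}{|\zeta-z|^2}\\
&\le C\lambda+C\eps\rho^{-2}\|\omega\| .
\end{align*}
Fix $\eps\le\min(\delta r,\rho/4)$ so small that the last term is at most $\lambda$. For $z\in\mathcal A\setminus E$, Chebyshev's inequality and \eqref{pole} provide a point $z'\in B(z,\eps)\setminus\Sigma$ with
\[
|F(z')-F_\eps(z)|\le C\lambda,\qquad|F(z')^2-c/z'|\le6\lambda^2 .
\]
Since $\lambda=\delta(|c|/r)^{1/2}$, it follows that $|F_\eps(z)^2-c/z|\le C\delta|c|/r$, with $C$ absolute. We choose $\delta$ so that $2C\delta<1$. Then $\Theta(z)=zF_\eps(z)^2/c$ satisfies $|\Theta-1|<1$ on $\mathcal A\setminus E$.

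The compact set $Z=\{z\in\mathcal A:\Theta(z)\in(-\infty,0]\}$ is therefore contained in $E$. Its components have diameter at most $4\kappa(E)<r$, so none of them meets both boundary circles of $\mathcal A$. Hence $\mathcal A\setminus Z$ contains a closed curve which winds once around the origin. Along this curve $\Theta$ has winding number zero, because it avoids $(-\infty,0]$. But the winding number of $zF_\eps(z)^2$ is odd. This contradiction shows that $D=0$.
\end{proof}

\medskip
\noindent{\bf Remarks:}
\begin{enumerate}
\item The hypotheses of \cite{LNS} imply \eqref{weak}, and they imply \eqref{int} by David's theorem, so their result is a special case. Among admissible sheets, \eqref{weak} is strictly weaker than $\gamma\in L^2$, even on a segment. To see this, cut off near $0$ the $\dbar$-derivative of $(-z)^{-1/2}(\log(-1/z))^{-1/2}$. The resulting sheet lies on the positive axis, with $|\gamma(s)|\asymp s^{-1/2}|\log s|^{-1/2}$ and $|\U(s)|\asymp s^{-1/2}|\log s|^{-3/2}$ as $s\to0$.
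\item The self-similar spirals of \cite{SWZ} are $C^1$ away from the center. In terms of the polar angle $\theta\to\infty$, they have radius $\asymp\theta^{-\mu}$, density $\asymp\theta^{-\mu}$ and $|\U|\asymp\theta^{1-\mu}$, where $\mu>1/2$. So the density is bounded near the center, and $\gamma\,\U$ is integrable there exactly when $\mu>2/3$. Part (b), in its local version, applies to every spiral with this behavior and $\mu>2/3$, symmetric or not. This includes the range $2/3<\mu\le1$, in which the length near the center is infinite.
\end{enumerate}

\subsection{Sharpness}

The next theorem shows that neither geometric hypothesis in Theorem \ref{density} can be relaxed in the natural way. The bound $Ar$ in the definition of a regular curve cannot be replaced by $r\,h(r)$ with $h(0+)=\infty$, and the countable exceptional set cannot be replaced by a compact set of zero length.

\begin{theorem}\label{example}
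Let $h:(0,\infty)\to[1,\infty)$ be nonincreasing, with $h(r)\to\infty$ as $r\to0$. There are a Jordan curve $\Gamma$ of finite length and a vector $V\ne0$ with the following properties.
\begin{enumerate}
\item[(a)] $\Gamma$ is real analytic outside a compact set of zero length, and $\Ha(\Gamma\cap B(x,r))\le Cr\,h(r)$ for all $x$ and $r$.
\item[(b)] The sheet $ds|_\Gamma$, of density $\gamma\equiv1$, has $\U=V+\tau/2$ a.e., where $\tau$ is the counterclockwise unit tangent. Its velocity $u$ belongs to $L^p_{loc}$ for every $p<\infty$.
\item[(c)] $\omega_t=ds|_{\Gamma+tV}$ is a weak solution of the Birkhoff-Rott equations, but not of the Euler equations.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $h(r)\le\log(e+1/r)$.

\emph{Step 1: a singular measure.} We use a slowed version of Kahane's construction \cite{Ka}. Choose an infinite set $\Lambda$ of positive integers, containing $1$, so sparse that
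\[
N(n):=\#(\Lambda\cap[1,n])\le1+\log h(4^{1-n})\qquad\text{for all }n\ge1.
\]
Divide the circle $\R/2\pi\mathbb Z$, starting at $0$, into $4^n$ equal arcs, said to be of generation $n$. We define functions $s_n$ which are constant on these arcs. Let $s_0=1$, and let $s_n=s_{n-1}$ if $n\notin\Lambda$. If $n\in\Lambda$, obtain $s_n$ from $s_{n-1}$ by adding $-1,+1,+1,-1$ on the four quarters of each arc of generation $n-1$ on which $s_{n-1}>0$.

By induction, $s_n$ is even and integer valued, $0\le s_n\le1+N(n)$, and its values on adjacent arcs differ by at most $2$. The measures $s_n\,d\theta/2\pi$ converge to an even probability measure $\sigma$ without atoms, which agrees with $s_n\,d\theta/2\pi$ on each arc of generation $n$. Along $\Lambda$, the sequence $s_n$ is a simple random walk stopped at $0$. So the length of $\{s_n>0\}$ tends to zero, and $\supp\sigma$ has zero length.

Summing the increments $s_m-s_{m-1}$ over $m>n$, we see that $|\sigma(J)-\int_Js_n\,d\theta/2\pi|\le C4^{-n}$ for every arc $J$. Let $J,J'$ be adjacent arcs of the same length $l$, and take the largest $n$ with $2l\le2\pi4^{-n}$. Then $s_n$ oscillates by at most $2$ on $J\cup J'$, whence
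\[
|\sigma(J)-\sigma(J')|\le Cl.
\]
This is Zygmund's condition. It implies, see \cite{DSS}, that the function
\[
b(w)=\int\frac{e^{i\theta}+w}{e^{i\theta}-w}\,d\sigma(\theta)
\]
satisfies $(1-|w|)\,|b'(w)|\le C$ in the unit disk.

We record three more properties of $b$. First, $\re b>0$ in the disk, and $b$ continues analytically across the circle off $\supp\sigma$, with $\re b=0$ there. Second, $b(0)=1$ and $b'(0)=2\int\cos\theta\,d\sigma<0$, because $\sigma$ is even, has no atoms, and is carried by $\{s_1>0\}=[\pi/2,3\pi/2]$. Third, arcs of length $l\ge4^{-n}$ have measure at most $C(1+N(n))\,l$. Taking $4^{-n}<r\le4^{1-n}$ and estimating the Poisson integral, we obtain
\begin{equation}\label{slow}
\re b(1/\zeta)\le C\,(1+\log h(r))\qquad\text{for }|\zeta|\ge1+r,\quad0<r\le1 .
\end{equation}

\emph{Step 2: the curve.} For small $\eps>0$ put
\[
a=-\tfrac12\eps\,b'(0)\in(0,\eps],\qquad g(w)=2\log(1-aw)-\eps\,b(w).
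\]
Then $g(0)=-\eps$, $g'(0)=0$ and $(1-|w|)|g'(w)|\le C\eps$. Because $g'(0)=0$, the function
\[
\Phi'(\zeta)=e^{g(1/\zeta)}=(1-a/\zeta)^2\,e^{-\eps b(1/\zeta)}=e^{-\eps}+O(\zeta^{-2})
\]
has a single valued primitive $\Phi$ in $|\zeta|>1$. With $w=1/\zeta$, its Schwarzian derivative $S_\Phi$ satisfies
\[
(|\zeta|^2-1)^2\,|S_\Phi(\zeta)|=(1-|w|^2)^2\,\Big|g''(w)+\frac{2g'(w)}w-\frac12g'(w)^2\Big|\le C\eps,
\]
by Cauchy's estimates. We fix $\eps$ so small that this is less than $2$. The Ahlfors-Weill theorem \cite{AW} then says that $\Phi$ is injective and extends to a quasiconformal homeomorphism of the plane.

Let $\Gamma$ be the image of the unit circle. Since $\Phi'$ is bounded, $\Phi$ is Lipschitz on $|\zeta|\ge1$. So $\Gamma$ is a Jordan curve of finite length. It is analytic off $\Phi(\supp\sigma)$, which has zero length. Its element of length is
\begin{equation}\label{length}
ds=m(\zeta)\,d\theta,\qquad m(\zeta)=(1-a/\zeta)(1-a\zeta),\qquad\zeta=e^{i\theta}.
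\end{equation}
If $\eps$ was taken small enough, \eqref{slow} gives
\begin{equation}\label{lower}
|\Phi'(\zeta)|\ge c/h(r)\qquad\text{for }|\zeta|\ge1+r,\quad 0<r\le1 .
\end{equation}

Suppose that two points $\zeta_1,\zeta_2$ of the circle are mapped into a disk of radius $r\le1$, and that $l=|\zeta_1-\zeta_2|\ge r$. Put $\zeta_3=(1+l)\zeta_1$. By Koebe's theorem in $B(\zeta_3,l)$, and because quasiconformal maps of the plane are quasisymmetric,
\[
\tfrac14\,l\,|\Phi'(\zeta_3)|\le|\Phi(\zeta_3)-\Phi(\zeta_1)|\le C\,|\Phi(\zeta_2)-\Phi(\zeta_1)|\le2Cr .
\]
By \eqref{lower}, the part of the circle mapped into the disk has diameter at most $Cr\,h(r)$. Together with \eqref{length} this proves (a), the case $r>1$ being trivial.

\emph{Step 3: the velocity.} By \eqref{length},
\[
F(z)=\frac1{\pi i}\oint_{|\zeta|=1}\frac{m(\zeta)}{z-\Phi(\zeta)}\,\frac{d\zeta}\zeta .
\]
Move the contour to infinity, where $m(\zeta)/(z-\Phi(\zeta))\to ae^\eps$. No pole is crossed if $z$ is inside $\Gamma$, and exactly one is crossed if $z$ is outside. We obtain
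\[
F=2ae^\eps\ \text{ inside }\Gamma,\qquad
F(\Phi(\zeta))=2ae^\eps+\frac{2m(\zeta)}{\zeta\,\Phi'(\zeta)}\ \text{ for }|\zeta|>1 .
\]
On the analytic part of $\Gamma$ we have $\tau=i\zeta\Phi'/m$, so the exterior limit of $F$ is $2ae^\eps+2i\bar\tau$. The principal value is the mean of the two limits, $f=2ae^\eps+i\bar\tau$. In other words,
\[
\U=V+\tfrac12\tau,\qquad V=iae^\eps\ne0 .
\]
Changing variables, we see that for $p\ge2$ the integral of $|u-V|^p$ near $\Gamma$ is bounded by a multiple of $\int_{1<|\zeta|<2}|\Phi'|^{2-p}$. This is finite by \eqref{lower}, since $h$ grows at most logarithmically. So (b) holds.

\emph{Step 4: the motion.} Let $\xi$ be the periodic counterclockwise arclength parametrization of $\Gamma$, and put
\[
z(s,t)=\xi(s+t/2)+tV .
\]
This map is Lipschitz, and $z(\cdot,t)$ carries $ds$ on one period to $\omega_t$. By (b), $\partial_tz=\U$ for every $t$ and a.e.\ $s$. Integrating $\frac d{dt}\varphi(z(s,t),t)$ in $s$ and $t$ gives \eqref{BR}, and \eqref{int} is clear.

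Finally, take $\varphi=\theta(t)\psi(x)$, with $\theta\in C_c^\infty(0,T)$ and with $\psi(x)=x_2$ on a disk containing the sheet for $t\in\supp\theta$. Then $H_\varphi=0$ on the support of $\omega_t\times\omega_t$. So \eqref{E} would force $\int x_2\,d\omega_t$ to be constant in time. But this integral grows at the rate $ae^\eps\,\Ha(\Gamma)>0$.
\end{proof}

\section{Final Remarks}

The sheet of Theorem \ref{example} is not an artifact of the weak formulation. Its parameter $s$ is the circulation, and $z(s,t)$ is a Lipschitz solution of the classical Birkhoff-Rott equation almost everywhere. Its density is constant and $\U$ is bounded, exactly as for the circular sheet, which is a steady Euler flow. Thus no bounds on $\gamma$ and $\U$ can guarantee equivalence on general curves. The example also shows that, although boundedness of $u$ is enough for equivalence, $u\in L^p_{loc}$ for all finite $p$ is not.

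Two questions are not settled here. First, both known failures of equivalence, the Prandtl-Munk sheet and the sheet above, solve Birkhoff-Rott and not Euler. We do not know whether a moving sheet satisfying \eqref{int} can solve Euler and not Birkhoff-Rott. By Theorem \ref{main}, this amounts to asking whether the Euler equations and \eqref{int} force \eqref{cap}.

Second, for algebraic spirals with $1/2<\mu\le2/3$, including Kaden's exponent $\mu=2/3$, the product $\gamma\,\U$ is not integrable at the center. Such spirals can solve the Euler equations \cite{SWZ}, but the integral in \eqref{BR} does not converge absolutely for them, and our theorems apply only away from the center. Including the center would require a different weak form of the Birkhoff-Rott equations.

\end{document}
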